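\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\simod}{\sigma_{mod}}
\newcommand{\tangle}{\angle_{Tits}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ad}{Ad}

\title{Morse quasigeodesics of variable type in symmetric spaces:\\ Local-to-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the local-to-global principle of Kapovich, Leeb and Porti to paths which are locally Morse for a face type that varies along the path, and we determine exactly which regularity survives globally. In particular, a succession of types forces the path to be a quasigeodesic if and only if the ordered product of their stabilizers misses the longest element of the Weyl group. We also give the exact criterion for prescribed sets of directions, and prove a converse: any local condition which robustly forces paths to be quasigeodesics forces them to consist of boundedly many Morse pieces.
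\end{abstract}

\tableofcontents

\section{Introduction}

In a Gromov hyperbolic space, a path which is a uniform quasigeodesic up to a large enough scale is a quasigeodesic \cite{CDP}. This fails in a symmetric space $X$ of higher rank, because $X$ contains large euclidean circles. Kapovich, Leeb and Porti \cite[Theorem 1.1]{KLP} showed that it remains true for {\em Morse quasigeodesics}. These are the quasigeodesics which stay close to diamonds and whose directions keep away from certain walls of the model chamber. The walls are recorded by a face type. In their theorem the type is invariant under the opposition involution and is the same all along the path. Some restriction is needed, since a large circle is locally Morse for a type which changes as one goes around. In this paper we let the type vary and find exactly when the principle survives.

Let $\Pi$ be the set of simple roots and $W$ the Weyl group of $X$. For $J\subset\Pi$, let $W_J$ be the subgroup generated by the reflections in the roots of $J$, and let $w_J$ be its longest element, of word length $\ell(w_J)$. We identify a face type with the nonempty set $\theta\subset\Pi$ of simple roots which do not vanish on the face. Its stabilizer is then $W_{\Pi-\theta}$. A Morse quasigeodesic of type $\theta$ comes with a {\em Morse datum} $M=(a,D,L,A)$. Here $a$ is a lower bound for the rate at which the roots in $\theta$ grow along the path, $D$ bounds the distance to diamonds, and $L,A$ are quasiisometry constants; see Definition \ref{dfn:morse}.

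We call $p:I\to X$ an {\em $S$-local $M$-Morse quasigeodesic with type function $\theta$} if, for every $t\in I$, its restriction to $I\cap[t-S,t+S]$ is $M$-Morse of type $\theta(t)$. Nothing is assumed about the function $t\mapsto\theta(t)$. Its {\em turning set} is
$$
T(\theta)=\bigcup_{t_1\le\dots\le t_k}W_{\Pi-\theta(t_1)}\cdots W_{\Pi-\theta(t_k)}\subset W .
$$
This is the Bruhat interval below the Demazure product of the longest elements of the successive stabilizers. For nonempty $J\subset\Pi$ we measure global regularity by
$$
d_J(x,y)=\max\{\beta(d_\Delta(x,y)) : \beta \hbox{ is a positive root in the span of } J\},
$$
where $d_\Delta$ is the vector valued distance. For $J=\{\alpha\}$ this is the value of the root $\alpha$, while $d_\Pi$ is comparable to the Riemannian distance. Our main result is:

\begin{thm}[Local-to-global principle for variable type]\label{thm:main}
There is a constant $C=C(X)$ with the following property. Given $M=(a,D,L,A)$ and $0<a'<a$, put
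$$S=C\,\frac{1+A+D}{a-a'}.$$
Then there is a datum $M'$ such that every $S$-local $M$-Morse quasigeodesic $p:I\to X$ with type function $\theta$ satisfies:

(i) If $w_J\notin T(\theta)$, then
$$d_J(p(s),p(t))\ge a'(t-s)\qquad\hbox{whenever } t-s>S .$$
In particular, $p$ is a uniform quasigeodesic unless $T(\theta)$ contains the longest element of $W$.

(ii) On each interval where all $\theta(t)$ contain a fixed type $\theta_0$, the path is $M'$-Morse of type $\theta_0$.

(iii) If $w_J\notin T(\theta)$, then $I$ is a union of at most $\ell(w_J)$ intervals, on each of which $p$ is $M'$-Morse of type $\{\alpha\}$ for some $\alpha\in J$.
\end{thm}

The theorem of Kapovich, Leeb and Porti is the case of a constant type function, see Remark \ref{rem:klp}. In terms of (i), it corresponds to the sets $J$ with one element.

For an example, let $X=SL(d,\R)/SO(d)$ and $J=\{\alpha_i,\dots,\alpha_{j-1}\}$. Then $d_J(o,go)=\log(s_i/s_j)$, where $s_1\ge\dots\ge s_d$ are the singular values of $g$. Suppose that a path has all $d-1$ singular value gaps locally, except on some stretches of arbitrary length, on each of which one gap is missing. List the missing gaps in order, as a word in the adjacent transpositions. Then $s_i/s_j$ grows exponentially along the path unless some subword, not necessarily consecutive, represents the permutation reversing $i,\dots,j$. For $d=3$, a path may lose the first gap and later the second one. It need not be Morse of any type, but it is a quasigeodesic. In general a path can afford $\binom d2-1$ such stretches.

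\medskip
We complement Theorem \ref{thm:main} in three ways.

1. The condition on the turning set is necessary, for every $X$, every $J$ and every succession of types; Section \ref{sec:sharp}.

\begin{thm}[Sharpness]\label{thm:sharp}
There is a datum $M=M(X)$ with the following property. If $w_J\in W_{\Pi-\theta_1}\cdots W_{\Pi-\theta_m}$, then for every $S$ there is an $S$-local $M$-Morse quasigeodesic $p:\R\to X$ whose type function takes the values $\theta_1,\dots,\theta_m$ on consecutive intervals, and for which $d_J(p(-t),p(t))$ stays bounded as $t\to+\infty$.
\end{thm}

2. In \cite{KLP} the local hypothesis prescribes not only a type but also a Weyl-convex set $\Theta$ of directions. This finer problem has an exact answer too, in terms of the tangent space $T_oX$; Section \ref{sec:directions}. Let $\Theta_1,\dots,\Theta_m$ be such sets for the types $\theta_1,\dots,\theta_m$, with $\Theta_k\cap\Theta_{k+1}\ne\emptyset$. A path {\em follows} them with parameters $(S,D,L,A)$ if its domain is a union of consecutive intervals $I_1,\dots,I_m$ such that, for $t\in I_k$, the part of the path over $[t-S,t+S]$ is $(\Theta_k,D,L,A)$-Morse.

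\begin{thm}[Prescribed directions]\label{thm:directions}
The following are equivalent:

(i) For all $D,L,A$ there are $S,c>0$ such that every path $p$ following $\Theta_1,\dots,\Theta_m$ with parameters $(S,D,L,A)$ satisfies $d_J(p(s),p(t))\ge c(t-s)$ for $t-s>S$.

(ii) Let $\tau_1,\dots,\tau_m$ be any ideal simplices of types $\theta_1,\dots,\theta_m$ such that consecutive ones lie in a common chamber. If the vectors $H_k\in T_oX$ point into $\st_{\Theta_k}(\tau_k)$ and are not all zero, then some root in $J$ is positive on the $\Delta$-length of $H_1+\dots+H_m$.
\end{thm}

3. No local-to-global principle can reach beyond the piecewise Morse paths of Theorem \ref{thm:main}(iii); Section \ref{sec:converse}. Let $\mathcal C$ be any set of $L$-Lipschitz sequences in $X$, indexed by intervals of integers. A sequence is {\em $S$-locally $D$-close to $\mathcal C$} if every block of at most $S+1$ consecutive terms can be moved by $G=\operatorname{Isom}(X)_o$ to within termwise distance $D$ of a block of a member of $\mathcal C$.

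\begin{thm}[Converse]\label{thm:converse}
Suppose that, for some integer $S\ge1$ and some $D,c>0$, every sequence $(y_n)$ which is $S$-locally $D$-close to $\mathcal C$ satisfies $d_J(y_k,y_n)\ge c(n-k)-c^{-1}$ for $k\le n$. Then there are $N$ and $M$ such that every member of $\mathcal C$ is a concatenation of at most $N$ pieces, each of which is $M$-Morse of type $\{\alpha\}$ for some $\alpha\in J$.
\end{thm}

The proof of Theorem \ref{thm:main} has two steps. We first glue the local directions of the path into a single gallery in the Tits building. We then show that, if $w_J\notin T(\theta)$, the nilradicals along this gallery share a suitably placed nonzero element. It is a Killing field which decays exponentially along the whole path.

\medskip
The closest earlier work is the following.

(a) For constant type, Riestenberg \cite{R1} made the theorem of \cite{KLP} explicit. In \cite{R2} he gave a much more practical criterion for straight sequences and the first root of $SL(d)$, without invariance under the opposition involution. The avalanche principle \cite{GS,DK} is a related statement about matrix products. In all these results the gaps are at fixed positions. Unlike Riestenberg, we do not compute the constant $C(X)$.

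(b) Gauss maps of polygons in $X$, and their use in comparing polygons in $X$ and in $T_oX$, are due to Kapovich, Leeb and Millson \cite{KLM}. Lemma \ref{lem:klm} is a version of their result. The contraction estimates of Section \ref{sec:cones} are of a standard kind, compare \cite{BPS,R1}.

(c) The proof of Theorem \ref{thm:converse} adapts the theory of invariant control sets of San Martin and Tonelli \cite{ST}. The idea that exponents can be mixed by small perturbations when there is no domination comes from dynamics, see \cite{BDP,BV}.

\medskip
{\bf Organization of the paper.} Section 2 contains notation and three geometric estimates. In Section 3 we study straight sequences and prove Theorem \ref{thm:main}. Section 4 contains the proofs of the other three theorems.

\section{Preliminaries}

\subsection{Basic notions}

Our reference for the geometry of symmetric spaces is \cite[Section 2]{anolec}. Let $X=G/K$ be of noncompact type, where $G$ is the identity component of the isometry group and $K$ fixes $o$. Let $\exp(\fa)o$ be a maximal flat, $\Delta\subset\fa$ the closed Weyl chamber, and $\fg=\fg_0\oplus\bigoplus_\beta\fg_\beta$ the root space decomposition. The $\Delta$-valued distance is given by $d_\Delta(go,g\exp(\lambda)o)=\lambda$ for $\lambda\in\Delta$. The {\em $\Delta$-length} of $H\in T_xX$ is $\mu(H)=d_\Delta(x,\exp_xH)$.

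The ideal boundary of $\exp(\Delta)o$ is a chamber $\simod$ of the Tits building. Its face of type $\theta$ is the one where the roots in $\Pi-\theta$ vanish, and $P_\theta<G$ is the stabilizer of this face. The nilradical $\fn_\theta$ of $P_\theta$ is the sum of the $\fg_\beta$ over the positive roots $\beta$ outside the span of $\Pi-\theta$. We write $\fn_\tau$ for the nilradical of the stabilizer of an arbitrary simplex $\tau$.

The star $\st(\tau)$ is the union of the chambers containing $\tau$, and $V(x,\st(\tau))$ is the union of the rays from $x$ to $\st(\tau)$. The letter $\Theta$ denotes a nonempty compact subset of $\simod$ on which the roots in $\theta$ are positive and which is {\em Weyl-convex}, meaning that $W_{\Pi-\theta}\Theta$ is convex. For $\tau$ of type $\theta$ we put $\st_\Theta(\tau)=\st(\tau)\cap G\Theta$. We use the following facts.

\begin{itemize}
\item[(F1)] The map $d_\Delta$ is $1$-Lipschitz in each variable, and $\mu$ is $1$-Lipschitz on $T_xX$.

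\item[(F2)] For a chamber $\sigma$ and $\lambda\in\Delta$, let $H_{\sigma,\lambda}$ be the vector field of $\Delta$-length $\lambda$ pointing into $\sigma$. The map $\phi_{\sigma,\lambda}(x)=\exp_xH_{\sigma,\lambda}(x)$ moves all points along asymptotic rays, so it is $1$-Lipschitz.

\item[(F3)] The cones $V(x,\st(\tau))$ are convex. They are nested: $V(y,\st(\tau))\subset V(x,\st(\tau))$ for $y\in V(x,\st(\tau))$. The same holds for $\st_\Theta(\tau)$. The set $\st_\Theta(\tau)$ lies within an angle $<\pi/2$, depending only on $\Theta$, of each vertex of $\tau$.

\item[(F4)] Given $x$ and $\tau$, there is a unique simplex $\hat\tau$ opposite to $\tau$ such that the parallel set $P=P(\hat\tau,\tau)$ contains $x$. It also contains $V(x,\st(\tau))$, and $y\in V(x,\st(\tau))$ implies $x\in V(y,\st(\hat\tau))$. If the roots in the type of $\tau$ are positive on $d_\Delta(x,y)$, then such a point $y$ is an interior point of the cone relative to $P$.
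\end{itemize}

If $\tau$ has type $\theta$ and $y\in V(x,\st(\tau))$, the points $z$ with $z\in V(x,\st(\tau))$ and $y\in V(z,\st(\tau))$ form a {\em diamond of type $\theta$} with tips $x,y$. Using $\st_\Theta(\tau)$ instead gives a {\em $\Theta$-diamond}.

\subsection{Standing notation and conventions}

\begin{itemize}
\item The metric is scaled so that all roots have norm $\le1$. Types and the set $J$ are nonempty.
\item For $\lambda\in\Delta$, let $\gap_\theta(\lambda)=\min_{\alpha\in\theta}\alpha(\lambda)$, and let $|\lambda|_J$ be the largest value on $\lambda$ of a root in the span of $J$. We write $\gap_\theta(x,y)=\gap_\theta(d_\Delta(x,y))$. Note that $d_J(x,y)=|d_\Delta(x,y)|_J$.
\item We put $\delta_\tau(x,y)=d(y,V(x,\st(\tau)))$. This is the minimum of $\delta_\sigma(x,y)$ over the chambers $\sigma\supset\tau$.
\item By (F1) and (F2), the functions $\gap_\theta$, $d_J$ and $\delta_\tau$ are $1$-Lipschitz in each variable.
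\item $Q_J$ is the parabolic subgroup whose Lie algebra $\fq_J$ is spanned by $\fg_0$, all negative root spaces, and the root spaces for the roots in the span of $J$.
\end{itemize}

\subsection{Norms of Killing fields}

The Killing form and the Cartan involution at $x\in X$ define a euclidean norm $\|\cdot\|_x$ on $\fg$, and $\|Z\|_{gx}=\|\Ad(g^{-1})Z\|_x$. We rescale these norms by a common constant so that
$$d(x,\exp(Z)x)\le\|Z\|_x .$$

\begin{lem}\label{lem:norms}
Let $x,y\in X$.

(i) $\|Z\|_y\le e^{d(x,y)}\|Z\|_x$ for all $Z\in\fg$.

(ii) If $\tau$ has type $\theta$, then $\|Z\|_y\le e^{2\delta_\tau(x,y)-\gap_\theta(x,y)}\|Z\|_x$ for all $Z\in\fn_\tau$.

(iii) There is a conjugate $\fq$ of $\fq_J$ such that $\|Z\|_y\ge e^{-d_J(x,y)}\|Z\|_x$ for all $Z\in\fq$.
\end{lem}
\begin{proof}
Suppose that $x=o$ and $y=\exp(\lambda)o$ with $\lambda\in\Delta$. The root spaces are orthogonal for both norms, and $\|Z\|_y=e^{-\beta(\lambda)}\|Z\|_x$ on $\fg_\beta$. The roots occurring in $\fq_J$ are $\le|\lambda|_J$ on $\lambda$, and those occurring in $\fn_\theta$ are $\ge\gap_\theta(\lambda)$. By equivariance we get (i), (iii) and the case $\delta_\tau(x,y)=0$ of (ii). For the general case, apply this to the point of $V(x,\st(\tau))$ nearest to $y$ and use (i).
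\end{proof}

\subsection{Distances to Weyl cones and parallel sets}\label{sec:cones}

In the next two lemmas $c_0\ge1$ is a sufficiently large constant depending only on $X$, and $D\ge0$. The point of the first one is that the bound $D+1$ reproduces itself.

\begin{lem}[Passing a direction backwards]\label{lem:back}
Let $\tau,\tau'$ have type $\theta$. Suppose that
$$\delta_\tau(x,y)\le D,\qquad \delta_\tau(y,z)\le D,\qquad \gap_\theta(y,z)\ge c_0(D+1).$$
If $\delta_{\tau'}(y,z)\le D+1$, then $\delta_{\tau'}(x,y)\le D+1$.
\end{lem}
\begin{proof}
1. We first show that $\tau'$ is close to $\tau$ as seen from $y$. Choose $z_1\in V(y,\st(\tau))$ and $z_2\in V(y,\st(\tau'))$ within $D+1$ of $z$. We may assume that $y=o$, $\tau\subset\simod$, $z_1=\exp(\lambda_1)o$, $z_2=k\exp(\lambda_2)o$ and $\tau'=k\tau$, where $\lambda_i\in\Delta$ and $k\in K$.

Let $r=\dim\fn_\theta$. Let $v$ be a unit vector in the line $\bigwedge^r\fn_\theta\subset\bigwedge^r\fg$, and $\chi$ its weight, so that $|\chi|\le r$. The stabilizer of this line is $P_\theta$. Hence the $G$-module generated by $v$ is already generated by $v$ under the opposite nilradical. It is therefore the sum of $\R v$ and of weight spaces whose weights are $\chi$ minus a nonempty sum of roots of $\fn_\theta$. Let $v'$ be the component of $kv$ in these other weight spaces. For the induced norms on $\bigwedge^r\fg$,
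$$
e^{\gap_\theta(\lambda_1)-\chi(\lambda_1)}\|v'\|_o\le\|kv\|_{z_1}\le e^{r\,d(z_1,z_2)}\|kv\|_{z_2}=e^{r\,d(z_1,z_2)-\chi(\lambda_2)} .
$$
Since $|\lambda_1-\lambda_2|\le d(z_1,z_2)\le2(D+1)$, this gives $\|v'\|_o\le e^{(4r+1-c_0)(D+1)}$.

The map $g\tau\mapsto\R gv$ is a smooth embedding of the compact manifold $G/P_\theta$ into projective space, and $\|v'\|_o$ is the sine of the angle between the images of $\tau$ and $\tau'$. Thus $\tau'=\exp(Y)\tau$ for some $Y\in\fg$ with $\|Y\|_y\le c_1\|v'\|_o$, where $c_1=c_1(X)$.

2. Choose $y_1\in V(x,\st(\tau))$ within $D$ of $y$, and let $\hat\tau$ be as in (F4), so that $x,y_1\in P(\hat\tau,\tau)$. By Lemma \ref{lem:norms}(i),
$$\|Y\|_{y_1}\le c_1e^{(4r+2-c_0)(D+1)},$$
which is arbitrarily small for large $c_0$, uniformly in $D$. The map $Z\mapsto\exp(Z)\tau$ is a chart from $\fn_{\hat\tau}$ onto a neighborhood of $\tau$, and all triples $(y_1,\hat\tau,\tau)$ of the given type are congruent under $G$. So, for large $c_0$, we have $\tau'=u\tau$ with $u=\exp(Z)$, $Z\in\fn_{\hat\tau}$ and $\|Z\|_{y_1}\le\frac12$.

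As $x\in V(y_1,\st(\hat\tau))$, Lemma \ref{lem:norms}(ii) gives $\|Z\|_x\le\frac12$. Thus $u$ moves both $x$ and $y_1$ by at most $\frac12$. Since $\delta_{\tau'}(ux,uy_1)=\delta_\tau(x,y_1)=0$, we obtain $\delta_{\tau'}(x,y)\le\frac12+\frac12+D$.
\end{proof}

\begin{lem}[Approaching a parallel set]\label{lem:parallel}
Let $P=P(\hat\tau,\tau)$, with $\tau$ of type $\theta$. If $d(x,P)\le D$, $y\in V(x,\st(\tau))$ and $\gap_\theta(x,y)\ge c_0(D+1)$, then $d(y,P)\le1$.
\end{lem}
\begin{proof}
Let $\phi=\phi_{\sigma,\lambda}$ with $\sigma\supset\tau$ and $\gap_\theta(\lambda)\ge c_0$. The map $\fn_\tau\times P\to X$, $(Z,q)\mapsto\exp(Z)q$, is a homeomorphism, and the stabilizer of $(\hat\tau,\tau)$ is transitive on $P$. So if $c_0$ is large, then for every $z$ with $d(z,P)\le2$ there is $Z\in\fn_\tau$ with $\exp(Z)z\in P$ and $\|Z\|_z\le e^{c_0}$. Then $\exp(Z)\phi(z)=\phi(\exp(Z)z)\in P$, and Lemma \ref{lem:norms}(ii) gives $d(\phi(z),P)\le\|Z\|_{\phi(z)}\le1$.

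As $\phi$ is $1$-Lipschitz, it follows that $d(\phi(z),P)\le\max(1,d(z,P)-1)$ for every $z\in X$. Now divide $xy$ into $\lfloor D\rfloor+1$ equal segments.
\end{proof}

\section{Morse quasigeodesics of variable type}

In this section we prove Theorem \ref{thm:main}. As in \cite{KLP}, we first treat straight sequences. Our notion of straightness tolerates a bounded error, so we can sample a path directly and need not pass to midpoints.

\subsection{Morse quasigeodesics}

\begin{dfn}[Morse quasigeodesic]\label{dfn:morse}
Let $M=(a,D,L,A)$ with $a,L>0$ and $D,A\ge0$. A map $p:I\to X$ is {\em $M$-Morse of type $\theta$} if for all $s\le t$ in $I$:

(M1) $\gap_\theta(p(s),p(t))\ge a(t-s)-A$ and $d(p(s),p(t))\le L(t-s)+A$.

(M2) $p([s,t])$ lies within distance $D$ of a diamond of type $\theta$ whose tips are within $D$ of $p(s)$ and $p(t)$, respectively.
\end{dfn}

A $(\Theta,D,L,A)$-Morse quasigeodesic in the sense of \cite{KLP} is an $(L,A)$-quasigeodesic satisfying (M2) with $\Theta$-diamonds. It is $(\eta/L,D,L,A+4D)$-Morse in our sense, where $\eta=\min_\Theta\gap_\theta$.

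\begin{rem}\label{rem:ml}
By the higher rank Morse Lemma \cite[Theorem 1.3]{mlem}, see also \cite[Sections 7 and 8]{BPS}, condition (M1) implies (M2) with some $D=D(a,L,A,X)$. With this $D$, Theorem \ref{thm:main} therefore needs only the local inequalities (M1). Apart from this remark, we use the Morse Lemma only in Section \ref{sec:converse}.
\end{rem}

\subsection{Gauss maps of straight sequences}

\begin{dfn}[Straight and spaced sequence]
Let $m\ge2$. A sequence $x_0,\dots,x_m$ is {\em $D$-straight and $R$-spaced of type $(\theta_1,\dots,\theta_{m-1})$} if for each $0<n<m$ there is a simplex $\nu_n$ of type $\theta_n$ such that
$$\delta_{\nu_n}\le D\quad\hbox{and}\quad\gap_{\theta_n}\ge R$$
on both pairs $(x_{n-1},x_n)$ and $(x_n,x_{n+1})$.

A {\em gallery of type $(\theta_1,\dots,\theta_{m-1})$} is a sequence of chambers $\sigma_1,\dots,\sigma_m$ such that $\sigma_n$ and $\sigma_{n+1}$ have the same face $\tau_n$ of type $\theta_n$.
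\end{dfn}

No incidence is assumed between the simplices $\nu_n$. The next result replaces them with simplices which fit together exactly.

\begin{prop}[Gauss map]\label{prop:gauss}
If $x_0,\dots,x_m$ is $D$-straight and $c_0(D+1)$-spaced, then there is a gallery of the same type with $\delta_{\sigma_n}(x_{n-1},x_n)\le D+1$ for $1\le n\le m$.
\end{prop}
\begin{proof}
We use descending induction. Choose $\sigma_m$ with $x_m\in V(x_{m-1},\sigma_m)$. Given $\sigma_{n+1}$, let $\tau_n$ be its face of type $\theta_n$. Then $\delta_{\tau_n}(x_n,x_{n+1})\le D+1$. Lemma \ref{lem:back}, with $\tau=\nu_n$ and $\tau'=\tau_n$, gives $\delta_{\tau_n}(x_{n-1},x_n)\le D+1$. Hence the same bound holds for some chamber $\sigma_n\supset\tau_n$.
\end{proof}

\subsection{Killing fields along galleries}

The following proposition is where the Weyl group enters.

\begin{prop}[Common Killing field]\label{prop:killing}
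Let $\sigma_1,\dots,\sigma_m$ be a gallery of type $(\theta_1,\dots,\theta_{m-1})$, and suppose that
\begin{equation}\label{eq:miss}
w_J\notin W_{\Pi-\theta_1}\cdots W_{\Pi-\theta_{m-1}} .
\end{equation}
Then $\fq\cap\fn_{\tau_1}\cap\dots\cap\fn_{\tau_{m-1}}\ne0$ for every conjugate $\fq$ of $\fq_J$.
\end{prop}
\begin{proof}
1. {\em General position.} The set of $g\in G$ for which the assertion holds with $\fq=\Ad(g)\fq_J$ is closed. Let $N^-<Q_J$ be the unipotent subgroup given by all negative roots. The orbit $N^-\simod$ is open and dense among the chambers. So it suffices to treat those $g$ for which it contains every $g^{-1}\sigma_n$. After translating the gallery, we may assume that
$$\fq=\fq_J,\qquad\sigma_n=u_n\simod,\qquad u_n\in N^- .$$

2. {\em The Levi quotient.} Let $\pi:Q_J\to G_J$ be the projection to the standard Levi subgroup, and use the same letter for its differential. The Lie algebra $\fg_J$ is spanned by $\fg_0$ and the $\fg_\beta$ with $\beta$ in the span of $J$. Put $\bar u_n=\pi(u_n)$ and $E_n=G_J\cap P_{\theta_n}$. Then $E_n=BW_{J-\theta_n}B$, where $B=G_J\cap P_\Pi$ is a minimal parabolic subgroup of $G_J$.

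The element $u_n^{-1}u_{n+1}$ lies in $N^-\cap P_{\theta_n}$. This group is the exponential of a sum of root spaces, each of which is either fixed or killed by $\pi$. Hence $\bar u_n^{-1}\bar u_{n+1}\in E_n$, and the subgroups
$$R_n=\bar u_nE_n\bar u_n^{-1}=\bar u_nE_n\bar u_{n+1}^{-1}$$
satisfy
$$R_1\cdots R_{m-1}=\bar u_1\,E_1\cdots E_{m-1}\,\bar u_m^{-1}.$$
By the multiplication rule for Bruhat cells, $E_1\cdots E_{m-1}$ lies in the union of the cells $BwB$ with $w\in W_{J-\theta_1}\cdots W_{J-\theta_{m-1}}$. By \eqref{eq:miss} it misses the dense cell $Bw_JB$. Thus the product map $R_1\times\dots\times R_{m-1}\to G_J$ has image with empty interior, and its differential at the identity is not onto. In other words, the Lie algebras of the $R_n$ do not span $\fg_J$.

The Killing form of $\fg$ is nondegenerate on $\fg_J$, and the orthogonal complement there of the Lie algebra of $E_n$ is $\fg_J\cap\fn_{\theta_n}$. We obtain an element
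$$0\ne\bar Z\in\bigcap_{n=1}^{m-1}\Ad(\bar u_n)(\fg_J\cap\fn_{\theta_n}).$$

3. {\em Lifting.} Since $u_n\in Q_J$ and $\fq_J\cap\fn_\Pi\subset\fg_J$, we have
$$\fq_J\cap\fn_{\tau_n}=\Ad(u_n)(\fg_J\cap\fn_{\theta_n}),\qquad
\fq_J\cap\fn_{\sigma_n}=\Ad(u_n)(\fg_J\cap\fn_\Pi).$$
By the first equality there is $Z_n\in\fq_J\cap\fn_{\tau_n}$ with $\pi(Z_n)=\bar Z$. By the second, $\pi$ is injective on $\fq_J\cap\fn_{\sigma_n}$. For $1<n<m$ this space contains both $Z_{n-1}$ and $Z_n$, because $\tau_{n-1}$ and $\tau_n$ are faces of $\sigma_n$. So all $Z_n$ are equal.
\end{proof}

\begin{thm}[Growth along straight sequences]\label{thm:seq}
Let $x_0,\dots,x_m$ be $D$-straight and $R$-spaced, with $R\ge c_0(D+1)$. If its type satisfies \eqref{eq:miss}, then
$$d_J(x_0,x_m)\ge m(R-2D-2).$$
\end{thm}
\begin{proof}
Take the gallery of Proposition \ref{prop:gauss}, and the subalgebra $\fq$ which Lemma \ref{lem:norms}(iii) gives for $x_0,x_m$. By Proposition \ref{prop:killing} there is $Z\ne0$ in $\fq$ and in all $\fn_{\tau_n}$. Each side $x_{n-1}x_n$ has an endpoint $x_k$ with $0<k<m$, and $\tau_k\subset\sigma_n$. Lemma \ref{lem:norms}(ii), applied to $\tau_k$, shows that $\|Z\|_{x_n}\le e^{2D+2-R}\|Z\|_{x_{n-1}}$. Therefore
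$$e^{-d_J(x_0,x_m)}\|Z\|_{x_0}\le\|Z\|_{x_m}\le e^{-m(R-2D-2)}\|Z\|_{x_0},$$
which is the assertion.
\end{proof}

Note that no upper bound on the side lengths is needed here.

\subsection{Local Morse quasigeodesics}\label{sec:local}

Let $p$ be an $S$-local $M$-Morse quasigeodesic and let $t-s>S$. Divide $[s,t]$ by points $s=t_0<\dots<t_m=t$ into $m=\lceil(t-s)/S\rceil\ge2$ intervals of equal length $h\in(S/2,S]$. We call $x_n=p(t_n)$ the {\em sample} of $p$ on $[s,t]$. Applying (M1) and (M2) on $[t_{n-1},t_{n+1}]$, we see that the sample is $2D$-straight and $(ah-A)$-spaced of type $(\theta(t_1),\dots,\theta(t_{m-1}))$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $D_1=2D+1$. We choose $C=C(X)$ so large that
\begin{equation}\label{eq:scale}
\frac{aS}2-A\ge10\,c_0D_1,\qquad\frac{2(A+2D_1)}S\le a-a' .
\end{equation}

(i) The type of the sample on $[s,t]$ satisfies \eqref{eq:miss}. By Theorem \ref{thm:seq} and \eqref{eq:scale},
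$$d_J(p(s),p(t))\ge m(ah-A-2D_1)\ge a'mh=a'(t-s).$$
Summing the local upper bounds and using $A/S\le a$ gives $d(p(s),p(t))\le(L+a)(t-s)+A$. As $d_J\le d$, the path is a uniform quasigeodesic.

(ii) A diamond of type $\theta(t)$ lies in a diamond of type $\theta_0$ with the same tips. We may therefore assume that the type function is constant and equal to $\theta_0$. For $\alpha\in\theta_0$, the reflection $w_{\{\alpha\}}$ is not in $W_{\Pi-\theta_0}$. So (i) gives (M1), with constants $a'$, $L+a$ and $A+a'S$.

It remains to check (M2) for $t-s>S$. All faces $\tau_n$ of the gallery given by Proposition \ref{prop:gauss} for the sample are equal to one simplex $\tau$, and $\delta_\tau(x_{n-1},x_n)\le D_1$. Let $P=P(\hat\tau,\tau)$ be the parallel set through $x_0$. We claim that $d(x_n,P)\le D_1+1$ for all $n$. Suppose this holds for $x_{n-1}$, and choose $y\in V(x_{n-1},\st(\tau))$ within $D_1$ of $x_n$. Then $\gap_{\theta_0}(x_{n-1},y)\ge9c_0D_1\ge c_0(D_1+2)$. Lemma \ref{lem:parallel} gives $d(y,P)\le1$, and the claim follows.

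Let $\bar x_n$ be the projection of $x_n$ to $P$, and let $z$ be the point of $V(\bar x_{n-1},\st(\tau))$ nearest to $\bar x_n$. Then $d(z,\bar x_n)\le3D_1+2$, so
$$\gap_{\theta_0}(\bar x_{n-1},z)\ge10D_1-2(D_1+1)-(3D_1+2)>0 .$$
By (F4), $z$ is an interior point of the cone relative to $P$. This forces $z=\bar x_n$, that is,
\begin{equation}\label{eq:moves}
\bar x_n\in V(\bar x_{n-1},\st(\tau)).
\end{equation}
By (F3), all $\bar x_n$ lie in a diamond with tips $\bar x_0,\bar x_m$. So (M2) holds with $D'=D_1+1+LS+A$.

(iii) Write $w_J$ as a product of $\ell=\ell(w_J)$ reflections in roots $\alpha_1,\dots,\alpha_\ell\in J$. For $t\in I$, let $k(t)\le\ell$ be the largest $k\ge0$ for which there are $t_1\le\dots\le t_k\le t$ with $\alpha_i\notin\theta(t_i)$ for $i\le k$. The function $k(t)$ is nondecreasing, and $k(t)<\ell$ because $w_J\notin T(\theta)$. By maximality, $\alpha_{k(t)+1}\in\theta(t)$. Now apply (ii) to the level sets of $k$.
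\end{proof}

\begin{rem}\label{rem:klp}
Suppose that $p$ is $S$-locally $(\Theta,D,L,A)$-Morse and that $\Theta$ lies in the interior of $\Theta'$. In the proof of (ii), the vectors $d_\Delta(\bar x_{n-1},\bar x_n)$ are within $2D+2D_1+2$ of the cone over $\Theta$, and their lengths tend to infinity with $S$. For large $S$, \eqref{eq:moves} therefore holds with $\st_{\Theta'}(\tau)$, and (F3) gives (M2) with $\Theta'$-diamonds. This is \cite[Theorem 1.1]{KLP}.
\end{rem}

\section{Optimality of the principle}

\subsection{Paths in a flat}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $w_J=u_1\cdots u_m$ with $u_k\in W_{\Pi-\theta_k}$. Let $\rho\in\Delta$ be the vector on which all simple roots equal $1$. Identify $\fa$ with a maximal flat. Let $p:\R\to\fa$ be a piecewise linear path with corners at the times $4kS$, $1\le k\le m$, with velocity $\rho$ before the first corner and $u_1\cdots u_k\rho$ after the $k$-th. Put $\theta(t)=\theta_k$, where $4kS$ is a corner time nearest to $t$.

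The interval $[t-S,t+S]$ contains no corner other than the $k$-th. After applying $(u_1\cdots u_{k-1})^{-1}$, the increment of $p$ over a subinterval has the form $v=r\rho+r'u_k\rho$, where $r,r'\ge0$ and $r+r'$ is the length of the subinterval. The group $W_{\Pi-\theta_k}$ permutes the roots of $\fn_{\theta_k}$. So all these roots are $\ge r+r'$ on $v$ and on its translates by this group. The translate on which the roots in $\Pi-\theta_k$ are nonnegative thus lies in $\Delta$ and has $\gap_{\theta_k}\ge r+r'$. In particular, $v$ points into the star of the face of $\simod$ of type $\theta_k$. Hence $p$ is $S$-locally $(1,0,|\rho|,0)$-Morse with type function $\theta$.

For large $t$, the difference $p(t)-p(-t)$ equals $t(\rho+w_J\rho)$ plus a constant. The element $w_J$ sends $J$ to $-J$ and keeps the other simple roots positive. So $\rho+w_J\rho\in\Delta$ and $|\rho+w_J\rho|_J=0$. By (F1), $d_J(p(-t),p(t))$ is bounded.
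\end{proof}

\subsection{Prescribed directions}\label{sec:directions}

We need a comparison between polygons in $X$ and in its tangent spaces. It goes back to \cite{KLM}; we include a proof of the form that we use.

\begin{lem}\label{lem:klm}
Given chambers $\sigma_1,\dots,\sigma_m$ and $\lambda_1,\dots,\lambda_m\in\Delta$, put
$$\Phi=\phi_{\sigma_m,\lambda_m}\circ\dots\circ\phi_{\sigma_1,\lambda_1},\qquad F=H_{\sigma_1,\lambda_1}+\dots+H_{\sigma_m,\lambda_m}.$$
Then $\{d_\Delta(x,\Phi x):x\in X\}$ and $\{\mu(F(x)):x\in X\}$ have the same closure.
\end{lem}
\begin{proof}
Given $x$, we can append a pair $(\sigma_{m+1},\lambda_{m+1})$ which takes $\Phi x$ back to $x$, or one which cancels $F(x)$. By (F1), it therefore suffices to prove two statements: if $\Phi$ has a fixed point then $\inf|F|=0$, and if $F$ has a zero then $\inf_xd(x,\Phi x)=0$. Discard the pairs with $\lambda_n=0$. Let $\xi_n$ be the ideal point to which $H_{\sigma_n,\lambda_n}$ points, and $b_{\xi_n}$ its Busemann function. Then $-F$ is the gradient of the convex Lipschitz function $b=\sum|\lambda_n|b_{\xi_n}$.

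1. Suppose that $|F|\ge c>0$. Flowing from $o$ along $F/|F|$ for time $r$ gives a point $z_r$ with $d(o,z_r)\le r$ and $b(z_r)\le b(o)-cr$. As $r\to\infty$, the segments $oz_r$ subconverge to a ray $o\eta$. By convexity, $b$ has asymptotic slope $\le-c$ along it. This means that $\sum|\lambda_n|\cos\tangle(\xi_n,\eta)\ge c$. The derivative of $b_\eta$ along any ray to $\xi_n$ is at most $-\cos\tangle(\xi_n,\eta)$. Thus $b_\eta\circ\Phi\le b_\eta-c$, and $\Phi$ has no fixed point.

2. Suppose that $F$ vanishes at some point, say at $o$. By Brouwer's theorem, $\Phi$ followed by the projection to the closed ball of radius $r$ about $o$ has a fixed point $z_r$. We may assume that $\Phi z_r\ne z_r$ for all $r$. Then $d(o,z_r)=r$ and
$$d(z_r,\Phi z_r)=d(o,\Phi z_r)-d(o,z_r).$$
Let $y_0=z_r$ and $y_n=\phi_{\sigma_n,\lambda_n}(y_{n-1})$. By convexity of the distance to $o$, and since the angles at $o$ and $y_n$ in the triangle $o\,y_n\xi_n$ add up to at most $\pi$,
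$$d(o,y_n)-d(o,y_{n-1})\le-|\lambda_n|\cos\angle_{y_n}(o,\xi_n)\le|\lambda_n|\cos\angle_o(y_n,\xi_n).$$
The points $y_n$ stay within bounded distance of $z_r$. Along a sequence $r\to\infty$, their directions at $o$ therefore converge to one unit vector $v$. Summing over $n$ gives $\limsup d(z_r,\Phi z_r)\le\langle v,F(o)\rangle=0$ along this sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:directions}]
(ii)$\Rightarrow$(i). By compactness there is $\epsilon>0$ such that
\begin{equation}\label{eq:acute}
|\mu(H_1+\dots+H_m)|_J\ge\epsilon\sum|H_k|
\end{equation}
for all data as in (ii), in any tangent space $T_xX$. By (F3), the vectors in $T_xX$ pointing into $\st_{\Theta_k}(\tau_k)$ form a convex cone, and the length of a sum of such vectors is at least $\epsilon'$ times the sum of their lengths. Here $\epsilon'>0$ depends only on the sets $\Theta_k$.

Let $S$ be large, let $x_0,\dots,x_N$ be the sample of $p$ on $[s,t]$, and let $\sigma_1,\dots,\sigma_N$ be its gallery from Proposition \ref{prop:gauss}. Define a nondecreasing function $k(n)$ by $t_n\in I_{k(n)}$ for $0<n<N$, and $k(N)=k(N-1)$. Choose $\lambda_n$ in the cone over $\Theta_{k(n)}$ within $2D$ of $d_\Delta(x_{n-1},x_n)$. Since $\delta_{\sigma_n}(x_{n-1},x_n)\le2D+1$, the point $\phi_{\sigma_n,\lambda_n}(x_{n-1})$ is within $6D+2$ of $x_n$. By (F2), $d(x_N,\Phi x_0)\le N(6D+2)$.

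The chambers $\sigma_n$ with $k(n)=k$ share a face $\tau_k$ of type $\theta_k$, and the next chamber of the gallery, if any, also contains it. If a value $k$ is not attained, take for $\tau_k$ the face of type $\theta_k$ of the first chamber with $k(n)>k$, or of $\sigma_N$ if there is none. Then consecutive $\tau_k$ lie in a common chamber. At any $x\in X$, we can therefore apply \eqref{eq:acute} to $H_k=\sum_{k(n)=k}H_{\sigma_n,\lambda_n}(x)$. This gives $|\mu(F(x))|_J\ge\epsilon\epsilon'\sum|\lambda_n|$. By Lemma \ref{lem:klm},
$$d_J(x_0,x_N)\ge N\Bigl(\epsilon\epsilon'\bigl(h/L-A-2D\bigr)-6D-2\Bigr).$$
For large $S$ this is at least $\epsilon\epsilon'(t-s)/2L$.

(i)$\Rightarrow$(ii). Suppose that (ii) fails for vectors $H_k=H_{\sigma_k,\lambda_k}(o)$, where $\sigma_k\supset\tau_k$. Fix $S$ and let $r>0$. By Lemma \ref{lem:klm}, applied to the vectors $r\lambda_k$, there is a polygonal path whose $k$-th side points into $\sigma_k$ and has $\Delta$-length $r\lambda_k$, and whose endpoints have $d_J\le1$.

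In a chamber containing $\tau_k$ and $\tau_{k+1}$, choose a point $\eta_k\in\st_{\Theta_k}(\tau_k)\cap\st_{\Theta_{k+1}}(\tau_{k+1})$. Between the $k$-th and the next move of the polygon, insert a move of length $2S$ towards $\eta_k$. By (F2), this displaces the final point by at most $2mS$. Parametrize the new path by arc length and cut its domain at the midpoints of the inserted segments.

On the $S$-neighborhood of the $k$-th interval, the path moves towards points of $\st_{\Theta_k}(\tau_k)$. By (F3), each subpath there lies in the $\Theta_k$-diamond of its endpoints, and the Busemann function of a vertex of $\tau_k$ decreases at a definite rate. So the path follows $\Theta_1,\dots,\Theta_m$ with parameters $(S,D,L,A)$, for any $D,A$ and some $L$ independent of $S$ and $r$. Its length tends to infinity with $r$, while its endpoints have $d_J\le1+2mS$. Thus (i) fails.
\end{proof}

\subsection{Arbitrary local conditions}\label{sec:converse}

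We recall some facts about elements of $G$, see \cite{Benoist}. The {\em Jordan projection} of $g$ is $\lambda(g)=\lim\frac1kd_\Delta(o,g^ko)$. The {\em Iwasawa cocycle} $\kappa(g,\sigma)\in\fa$ is defined, for $\sigma=k\simod$ with $k\in K$, by $gk\in K\exp(\kappa(g,\sigma))\exp(\fn_\Pi)$. It satisfies $\kappa(gg',\sigma)=\kappa(g,g'\sigma)+\kappa(g',\sigma)$. If $g\sigma=\sigma$, then $\lambda(g)$ is the $W$-translate of $\kappa(g,\sigma)$ in $\Delta$.

An element $g$ is {\em loxodromic} if $\lambda(g)$ is in the interior of $\Delta$. It then fixes the chambers $hw\simod$, $w\in W$, for some $h\in G$, with $\kappa(g,hw\simod)=w^{-1}\lambda(g)$. The chamber $h\simod$ attracts an open dense set of chambers. We use the following theorem of Abels, Margulis and Soifer \cite{AMS}, in the form given in \cite[Sections 4.5 and 4.6]{Benoist}:

\medskip
{\em Every Zariski dense subsemigroup $\Gamma\subset G$ contains a finite set $\mathcal F$ such that for each $g\in\Gamma$ there is $f\in\mathcal F$ with $gf$ loxodromic and $|\lambda(gf)-d_\Delta(o,go)|$ bounded independently of $g$.}

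\begin{proof}[Proof of Theorem \ref{thm:converse}]
1. {\em A finite graph.} Write each member of $\mathcal C$ as $x_n=h_no$. The increments $h_{n-1}^{-1}h_n$ lie in the compact set $\Omega=\{g:d(o,go)\le L\}$. Fix a left invariant Riemannian metric on $G$. Choose $\epsilon>0$ so that, for $k\le S$ and $g_1,\dots,g_k\in\Omega$, moving each $g_i$ by at most $2\epsilon$ moves $g_1\cdots g_ko$ by at most $D$. Partition $\Omega$ into finitely many sets of diameter $\le\epsilon$, called {\em letters}.

Form a directed graph whose vertices are the words of $S$ letters realized by consecutive increments of members of $\mathcal C$. Draw an edge from $v$ to $v'$ if the last $S-1$ letters of $v$ are the first $S-1$ letters of $v'$, and label it by the first letter of $v$. A sequence $(g_i)$ indexed by the edges of a walk is {\em exact} if each $g_i$ lies in the label of its edge. It is {\em admissible} if each $g_i$ lies in the open $\epsilon$-neighborhood of that label. A sequence in $X$ with admissible increments is $S$-locally $D$-close to $\mathcal C$.

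Apart from at most $S$ final ones, the increments of a member of $\mathcal C$ are exact along a walk. A walk never returns to a strongly connected component that it has left. Pieces of bounded length are Morse of every type for a suitable datum. By Remark \ref{rem:ml}, it thus suffices to prove the following for each component containing a cycle:

\medskip
{\em There are $\alpha\in J$ and $c'>0$ such that $\alpha(d_\Delta(o,g_1\cdots g_no))\ge c'n-1/c'$ for all exact sequences in the component.}

\medskip
Suppose that this is false for some component. Fix a vertex in it, and let $\Gamma$ be the set of products of admissible sequences along nonempty closed walks at this vertex. It is an open, hence Zariski dense, subsemigroup of $G$. Repeating a closed walk and using the hypothesis, we get
\begin{equation}\label{eq:periodic}
|\lambda(g)|_J\ge cn\quad\hbox{if $g\in\Gamma$ comes from a closed walk of length $n$.}
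\end{equation}

2. {\em A minimal set.} Let $\Lambda$ be a minimal nonempty closed set of chambers with $\Gamma\Lambda\subset\Lambda$, and put $\Lambda_0=\Gamma\Lambda$. The set $\Lambda_0$ is open. Hence the attracting chamber of any loxodromic element of $\Gamma$ lies in $\Lambda$, and so in $\Lambda_0$. For $\sigma,\sigma'\in\Lambda_0$, the open set $\Gamma^{-1}\sigma'$ meets $\Lambda=\overline{\Gamma\sigma}$. Therefore $\sigma'\in\Gamma\sigma$.

3. {\em Panels.} The {\em $\alpha$-panel} of a chamber is its image under the map $g\simod\mapsto gP_{\Pi-\{\alpha\}}\simod$, where $P_\emptyset=G$. This set of chambers is the ideal boundary of a rank one symmetric space. We show that $\Lambda$ is a union of $\alpha$-panels for every $\alpha\in J$.

By our assumption, there are exact sequences with $n\to\infty$ and $\alpha(d_\Delta(o,g_1\cdots g_no))=o(n)$. Adding boundedly many terms at both ends, we may assume that their walks are closed at the chosen vertex. By the theorem quoted above, we obtain loxodromic elements $g=g_1\cdots g_nf\in\Gamma$ with $\alpha(\lambda(g))=o(n)$. Let $\sigma\in\Lambda_0$ be the attracting chamber of $g$, and write $g_{i+1}\cdots g_nf\sigma=k_i\simod$ with $k_i\in K$.

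Fix $\nu\in\fa$ with $\alpha(\nu)<0$, so small that all $K$-conjugates of $\exp(\nu)$ have distance $<\epsilon$ from the identity. Replace each $g_i$ by $g_ik_i\exp(\nu)k_i^{-1}$. The new product $g'$ lies in $\Gamma$, fixes $\sigma$, and has $\kappa(g',\sigma)=\lambda(g)+n\nu$. For large $n$ we have $\alpha(\kappa(g',\sigma))<0$. Then $g'$ acts on the $\alpha$-panel of $\sigma$ as an axial isometry with {\em repelling} fixed point $\sigma$. The forward images of a neighborhood of $\sigma$ cover all but one point of the panel. As $\Lambda$ is closed and contains a neighborhood of $\sigma$, it contains the panel.

The chambers whose $\alpha$-panel lies in $\Lambda$ thus form a nonempty closed invariant subset of $\Lambda$. By minimality this subset is $\Lambda$. It follows that $\Lambda_0$ is also a union of $\alpha$-panels.

4. {\em Averaging.} Fix a loxodromic $g\in\Gamma$ with attracting chamber $h\simod$. Let $\sigma_1,\dots,\sigma_r$ be its fixed chambers $hw\simod$ with $w\in W_J$. By Step 3 they all lie in $\Lambda_0$. By Step 2 there are $f_i\in\Gamma$ with $f_i\sigma_i=\sigma_{i+1}$, where $\sigma_{r+1}=\sigma_1$. The element $\gamma_k=f_rg^k\cdots f_1g^k$ fixes $\sigma_1$, and
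$$\kappa(\gamma_k,\sigma_1)=k\bar\lambda+\sum_i\kappa(f_i,\sigma_i),\qquad\bar\lambda=\sum_{w\in W_J}w^{-1}\lambda(g).$$
The roots in $J$ vanish on the $W_J$-invariant vector $\bar\lambda$. The other simple roots are positive on it, since $W_J$ sends them to positive roots. Hence $\bar\lambda\in\Delta$, and $|\lambda(\gamma_k)|_J$ is bounded as $k\to\infty$. But $\gamma_k$ comes from a closed walk of length at least $k$. This contradicts \eqref{eq:periodic}.
\end{proof}

\begin{rem}
Theorem \ref{thm:converse} does not describe how the Morse pieces meet. They may form a corner across which no simple root keeps growing. Theorems \ref{thm:main} and \ref{thm:directions} do not treat such corners.
\end{rem}

\end{document}
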